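\documentclass[12pt]{amsart}
\usepackage{a4wide,times,amssymb}

\title[Bounded separation of singularities]
{A short proof of the Havin--Nersessian--Ortega-Cerd\`a theorem on
bounded separation of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Rat}{\mathcal R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Clos}{\operatorname{Clos}}
\newcommand{\dbar}{\bar\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}

\begin{document}
\begin{abstract}
Havin, Nersessian and Ortega-Cerd\`a determined the pairs of
$\mathcal C^{1+\varepsilon}$-arcs, issuing from a boundary point of a
half-plane, for which every bounded function analytic off the two arcs is a sum
of two bounded functions, each analytic off one arc. We give a short
self-contained proof of this theorem and of the general positive and negative
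results behind it. The proof needs no singular integrals and applies to
$\mathcal C^1$-arcs.
\end{abstract}
\maketitle

\section*{Introduction}
Throughout the paper $S_1$ and $S_2$ denote relatively closed subsets of an open
set $O\subset\C$, and $S$ is their union. A theorem of Aronszajn \cite{Aron},
which has its origin in the work of Poincar\'e \cite{Poin}, says that the
singularities of an analytic function can always be separated.

\begin{theorem}\label{aron}
For every $f$ analytic in $O\setminus S$ there are functions $f_j$ analytic in
$O\setminus S_j$, $j=1,2$, with $f=f_1+f_2$ in $O\setminus S$.
\end{theorem}

For bounded functions the answer depends on the geometry of the sets. We write
$H^\infty(G)$ for the space of bounded analytic functions in an open set $G$,
with the supremum norm $\|\cdot\|$.

\begin{definition}
The sets $S_1,S_2$ form a bounded separation pair, or bs-pair, in $O$ if for
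every $f\in H^\infty(O\setminus S)$ the functions $f_j$ can be chosen in
$H^\infty(O\setminus S_j)$.
\end{definition}

After an early result of Polyakov \cite{Pol}, such pairs were studied by Havin
and Nersessian \cite{HN}, mainly for sets meeting transversally, and by Havin
\cite{Hav} for tangent sets. See \cite{DEY} for an application to uniform
algebras and \cite{HO} for the corresponding problem in Bergman spaces.

Havin, Nersessian and Ortega-Cerd\`a \cite{HNO} settled the case of two disjoint
$\mathcal C^{1+\varepsilon}$-arcs in the upper half-plane $\C^+$ with a common
end at the origin. Arcs with different tangent directions form a bs-pair, and
arcs with a common non-real tangent direction do not. In the remaining case the
arcs begin as graphs of positive functions $\varphi_1,\varphi_2$, and they form
a bs-pair exactly when
\[
\liminf_{x\to0}\frac{|\varphi_2(x)-\varphi_1(x)|}{\varphi_1(x)}>0 .
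\]
This is Theorem~7 of \cite{HNO} (we use the numbering of the arXiv version). Its
positive half comes from Theorem~4 there, on arbitrary sets separated by a
Lipschitz corridor, and its negative half from Theorems~5 and~6. Our purpose is
to give a simpler proof of all four theorems.

The main change is in the negative half. In \cite{HNO} the functions that split
badly are Cauchy integrals of trapezoidal densities over two neighbouring
subarcs. Their sum is estimated by means of the Sokhotski--Plemelj formulas and
a long analysis of principal values, which uses the H\"older continuity of the
tangents. According to \cite[\S\S2.3, 2.4]{HNO}, the more elementary functions
of \cite{Hav} lose a logarithmic factor and do not give the criterion. We attach
to a subarc with ends $a,b$ the function
\begin{equation}\label{test}
M\tanh\Bigl(\frac1M\log\frac{z-a}{z-b}\Bigr),
\end{equation}
where $M$ is large. Up to an error of $4\pi$, it is a continuous function of
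$z,a,b$ that does not depend on the shape of the subarc. So the functions
belonging to two close subarcs have a bounded difference, although each of them
has size $M$ at the ends. This observation replaces all the integral estimates.
We know of no earlier use of \eqref{test} in this problem. The way such
functions lead to a contradiction, through the open mapping theorem, is taken
from \cite{Hav} and \cite[\S\S2.2, 2.3]{HNO}.

For the positive half we keep the reduction to a $\dbar$-equation used in
\cite{HNO}. There the equation is solved by a theorem of Berndtsson \cite{Ber}
or by Seip's adaptation of the formula of Jones \cite{Jon}. We show that the
older duality argument of Carleson and H\"ormander (\cite{Hor},
\cite[Chapter~VIII]{Gar}) is enough: besides a bound on the real line it gives,
in a few more lines, a bound in all of $\C^+$. We claim no novelty for this
method. Interior bounds of a similar kind were obtained by Treil \cite{Tre}, and
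a related duality argument appears in \cite[Appendix~A]{LTY}.

The positive results are proved in \S\ref{p1} and the negative ones in
\S\ref{p2}. The description of bs-pairs of arcs follows in \S\ref{p3}. The
proofs use only the Hahn--Banach and open mapping theorems and basic function
theory. In particular, they use neither Theorem~\ref{aron} nor any result of
\cite{HN,Hav,HNO}.

\section{Positive results in the upper half-plane}\label{p1}
We write $\zeta=\xi+i\eta$ and $z=x+iy$, and $dA$ denotes area measure.

\subsection{A maximal inequality}
Let $\Rat$ be the space of rational functions that have all their poles in the
open lower half-plane and are $O(|\zeta|^{-2})$ at infinity. The next lemma is
a case of the maximal theorem of Hardy and Littlewood \cite{HL}. For
completeness we prove it, by the classical linearization device of Kolmogorov,
Seliverstov and Plessner.

\begin{lemma}\label{max}
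If $h\in\Rat$, then
$\int_\R\sup_{\eta>0}|h(\xi+i\eta)|\,d\xi\le4\int_\R|h(\xi)|\,d\xi$.
\end{lemma}
\begin{proof}
Let $P_s(\xi)=s/(\pi(\xi^2+s^2))$ be the Poisson kernel, and note that
$P_{s+t}\le P_s+P_t$. For a positive measurable function $s(\xi)$ with finitely
many values, $Vv(\xi)=(P_{s(\xi)}*v)(\xi)$ defines a bounded operator on
$L^2(\R)$. The kernel of $VV^*$ is $P_{s(\xi)+s(\xi')}(\xi-\xi')$, which is
positive and does not exceed the kernel of $V+V^*$. Hence $\|V\|^2\le2\|V\|$,
that is, $\|V\|\le2$. Since $s(\xi)$ is arbitrary, monotone convergence gives
$\|\sup_\eta P_\eta*v\|_2\le2\|v\|_2$ for $v\ge0$. Take $v=|h|^{1/2}$ on $\R$.
By subharmonicity, $|h(\xi+i\eta)|^{1/2}\le(P_\eta*v)(\xi)$.
\end{proof}

\subsection{Bounded solutions of the $\dbar$-equation}
We call a measurable function $\rho$ in $\C^+$ \emph{admissible} if, for some
constant $B$ and almost everywhere,
\begin{equation}\label{adm}
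|\rho(\xi+i\eta)|\le\frac B\eta,\qquad
\int_0^\infty|\rho(\xi+i\eta)|\,d\eta\le B .
\end{equation}

\begin{lemma}\label{dbar}
If $\rho$ is admissible, there is a bounded continuous function $u$ in $\C^+$
with $\dbar u=\rho$ in the sense of distributions.
\end{lemma}
\begin{proof}
By Lemma~\ref{max} and the second inequality in \eqref{adm},
\begin{equation}\label{emb}
\int_{\C^+}|h\rho|\,dA\le4B\int_\R|h|\,d\xi,\qquad h\in\Rat .
\end{equation}
The Hahn--Banach theorem gives a function $\beta$ on $\R$ with $|\beta|\le4B$
and $\int h\rho\,dA=\int_\R h\beta\,d\xi$ for all $h\in\Rat$. Thus the measure
$\nu=\rho\,dA-\beta\,d\xi$ on $\C^+\cup\R$ satisfies
\begin{equation}\label{nu}
\int h\,d\nu=0,\qquad\int|h|\,d|\nu|\le8B\int_\R|h|\,d\xi,\qquad h\in\Rat .
\end{equation}
For $z\in\C^+$ and $\Im p<0$ put
\[
u(z)=\frac1\pi\int\Bigl(\frac1{z-\zeta}-\frac1{p-\zeta}\Bigr)\,d\nu(\zeta).
\]
The integral converges absolutely by \eqref{nu}, since $\rho$ is locally bounded
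and the kernel is $O(|\zeta+i|^{-2})$ away from $\zeta=z$, locally uniformly in
$z$. \emph{It does not depend on $p$}, because the kernels corresponding to two
values of $p$ differ by an element of $\Rat$.

First take $p=-i$. In any disc $D$ with closure in $\C^+$, the function $u$
differs from $\frac1\pi\int_D\rho(\zeta)(z-\zeta)^{-1}dA(\zeta)$ by an analytic
function. So $u$ is continuous and $\dbar u=\rho$.

To estimate $u(z)$, take $p=\bar z$. The modulus of the kernel is then
$2y/(|z-\zeta|\,|\bar z-\zeta|)$. In the disc $|\zeta-z|<y/2$ it is at most
$2/|z-\zeta|$, while $|\rho|\le2B/y$, so this disc contributes at most $4\pi B$
to the integral. Elsewhere $|\bar z-\zeta|\le|z-\zeta|+2y\le5|z-\zeta|$, so the
kernel is dominated by the modulus of $h(\zeta)=10y/(\bar z-\zeta)^2$. This
function belongs to $\Rat$, and $\int_\R|h|\,d\xi=10\pi$. By \eqref{nu},
$|u(z)|\le4B+80B$.
\end{proof}

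\subsection{Sets on the two sides of a corridor}
Fix $\mu>0$ and a Lipschitz function $g\ge0$ on $\R$, and put
\[
U_1=\{\zeta\in\C^+:\ \eta<g(\xi)\},\qquad
U_2=\{\zeta\in\C^+:\ \eta>(1+\mu)g(\xi)\}.
\]
Part (a) of the following theorem is \cite[Theorem~4]{HNO}, without the
assumption that $S$ is bounded. Part (b) is the local form needed for arcs.

\begin{theorem}\label{pos}
Let $O\subset\C^+$. Each of the following conditions implies that $(S_1,S_2)$ is
a bs-pair in $O$:
\begin{itemize}
\item[(a)] $S_j\subset U_j$, $j=1,2$;
\item[(b)] $S$ is bounded, $\Clos S_1\cap\Clos S_2=\{0\}$, and
$S_j\cap\{|\zeta|<r\}\subset U_j$, $j=1,2$, for some $r>0$.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose we have a locally Lipschitz function $\chi:\C^+\to[0,1]$, equal to $1$
near $S_1$ and to $0$ near $S_2$, for which $|\nabla\chi|$ is admissible. Extend
$f\in H^\infty(O\setminus S)$ by zero to the rest of $\C^+$, and let $u$ be
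given by Lemma~\ref{dbar} with $\rho=f\dbar\chi$. The functions
\[
f_1=\chi f-u\quad\text{in }O\setminus S_1,\qquad
f_2=(1-\chi)f+u\quad\text{in }O\setminus S_2
\]
are bounded and continuous and satisfy $\dbar f_j=0$. So they are analytic, and
their sum is $f$. It remains to find $\chi$.

(a) Choose a smooth $\theta:\R\to[0,1]$ with $\theta(t)=0$ for $t\le1/(1+\mu)$
and $\theta(t)=1$ for $t\ge1$. Then $\chi_0(\zeta)=\theta(g(\xi)/\eta)$ is
locally Lipschitz, equals $1$ in $U_1$ and vanishes in $U_2$. Its gradient is
zero a.e.\ outside the corridor $g(\xi)<\eta<(1+\mu)g(\xi)$, and inside it
\[
|\nabla\chi_0|\le\|\theta'\|_\infty(\|g'\|_\infty+1)/\eta .
\]
The integral of $1/\eta$ over a non-empty vertical section of the corridor is
$\log(1+\mu)$. Hence $|\nabla\chi_0|$ is admissible, and we take $\chi=\chi_0$.

(b) Choose $\psi,\chi_1\in\mathcal C_0^\infty(\C)$ with values in $[0,1]$ as
follows. The function $\psi$ is supported in $\{|\zeta|<r\}$ and equals $1$ for
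$|\zeta|\le r/2$. The function $\chi_1$ equals $1$ near the first and $0$ near
the second of the disjoint compact sets $\Clos S_j\cap\{|\zeta|\ge r/2\}$. Then
$\chi=\psi\chi_0+(1-\psi)\chi_1$ has the required values near $S_1$ and $S_2$.
Also $|\nabla\chi|\le|\nabla\chi_0|+|\nabla\psi|+|\nabla\chi_1|$, and the last
two terms are admissible, being bounded with bounded support.
\end{proof}

\section{Negative results}\label{p2}
\subsection{Truncated logarithms}
The next lemma supplies the functions that split badly. Its graphs need not be
smooth or even rectifiable.

\begin{lemma}\label{tanh}
For every $M\ge8$ there is $\delta\in(0,1)$ with the following property. Let
$K_1,K_2$ be the graphs of continuous functions $[0,1]\to[-\delta,\delta]$, and
let $a_j,b_j$ be the left and right ends of $K_j$. Then there are functions
$F_j\in H^\infty(\C\setminus K_j)$ such that
\begin{itemize}
\item[(a)] $|F_1-F_2|\le27$ in $\C\setminus(K_1\cup K_2)$;
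\item[(b)] $|F_1|\le16$ on the circle $|z|=3$;
\item[(c)] $F_1(z)\to-M$ as $z\to a_1$.
\end{itemize}
\end{lemma}
\begin{proof}
The complement of $K_j$ in the Riemann sphere $\widehat\C$ is simply connected.
Let $L_j$ be the branch of $\log\frac{z-a_j}{z-b_j}$ in it that vanishes at
infinity. From any point off $K_j$, one of the two vertical rays goes to
infinity without meeting $K_j$. Along this ray each of $\arg(z-a_j)$ and
$\arg(z-b_j)$ changes by at most $\pi$. Therefore $|\Im L_j|\le2\pi$.

Put $T(w)=M\tanh(w/M)$. Since $|\cosh(s+it)|^2=\sinh^2s+\cos^2t\ge1/2$ for
$|t|\le\pi/4$, the function $T$ is analytic, with $|T'|\le2$, on the strip
$|\Im w|\le2\pi$. So $F_j=T\circ L_j$ is analytic off $K_j$, and
$|F_j-T(\Re L_j)|\le4\pi$. In other words,
\begin{equation}\label{key}
|F_j(z)-\Phi(z,a_j,b_j)|\le4\pi,\qquad\text{where}\quad
\Phi(z,a,b)=T\Bigl(\log\Bigl|\frac{z-a}{z-b}\Bigr|\Bigr).
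\end{equation}
In particular, $|F_j|\le M+4\pi$.

The function $T\circ\log$ extends continuously to $[0,+\infty]$. Hence $\Phi$ is
continuous, and so uniformly continuous, on the compact set
$\widehat\C\times\{|a|\le\frac13\}\times\{|b-1|\le\frac13\}$. As
$|a_j|\le\delta$ and $|b_j-1|\le\delta$, we can choose $\delta=\delta(M)$ so
that $|\Phi(z,a_1,b_1)-\Phi(z,a_2,b_2)|\le1$ for all $z$. Now \eqref{key} gives
$|F_1-F_2|\le8\pi+1<27$, which is (a).

If $|z|=3$, then $|\Re L_1(z)|\le\log3$, because $|a_1|,|b_1|<3/2$. Thus
$|F_1(z)|\le2|L_1(z)|\le2(\log3+2\pi)<16$, which is (b). Finally, (c) holds
because $\Re L_1(z)\to-\infty$ as $z\to a_1$.
\end{proof}

\subsection{Pairs of tangent graphs}
Let $\varphi_1,\varphi_2$ be real functions with
\begin{equation}\label{graphs}
\varphi_j\in\mathcal C^1([0,\ell]),\qquad\varphi_j(0)=\varphi_j'(0)=0,
\qquad j=1,2,
\end{equation}
and put $\Delta=|\varphi_2-\varphi_1|$.

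\begin{theorem}\label{neg}
Let $O\subset\C$ be any open set. Suppose that $S_1,S_2$ are disjoint and
nowhere dense, and that $S_j$ contains the graph of $\varphi_j$ over $(0,\ell]$.
Put $d(x)=\dist(x+i\varphi_1(x),\C\setminus O)$. If
\begin{equation}\label{close}
\liminf_{x\to0}\frac{\Delta(x)}{d(x)}=0,
\end{equation}
then $(S_1,S_2)$ is not a bs-pair in $O$.
\end{theorem}
\begin{proof}
Assume that it is a bs-pair. By the open mapping theorem there is $N>0$ such
that every $f\in H^\infty(O\setminus S)$ has a splitting $f=f_1+f_2$ with
$f_j\in H^\infty(O\setminus S_j)$ and $\|f_1\|\le N\|f\|$. Put $M=54N+17$, and
take $\delta$ from Lemma~\ref{tanh}.

The origin is not in $O$, since the disjoint relatively closed sets $S_1,S_2$
both accumulate there. So $d(x)\to0$ as $x\to0$. For small $x$ put $r=d(x)/4$
and make the change of variable $z\mapsto(z-x-i\varphi_1(x))/r$, which does not
affect $N$. Now $O$ contains the closed disc $\{|z|\le3\}$, and $S_j$ contains
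the graph $K_j$ of the function
\[
t\mapsto\frac{\varphi_j(x+rt)-\varphi_1(x)}r,\qquad0\le t\le1 .
\]
The modulus of this function is at most
$4\Delta(x)/d(x)+\max_{[0,x+r]}|\varphi_j'|$. By \eqref{graphs} and
\eqref{close} we can fix $x$ so that this is at most $\delta$ for $j=1,2$.

Let $F_1,F_2$ be given by Lemma~\ref{tanh}. By (a), we have $F_1-F_2=f_1+f_2$ in
$O\setminus S$ with $\|f_1\|\le27N$. The functions $F_1-f_1$ in $O\setminus S_1$
and $F_2+f_2$ in $O\setminus S_2$ agree in $O\setminus S$, so together they
define a function $h$ analytic in all of $O$. We have
\begin{equation}\label{hF}
|h-F_1|\le27N
\end{equation}
in $O\setminus S_1$, and by continuity in $O\setminus K_1$. By (b),
$|h|\le27N+16$ on the circle $|z|=3$, and the maximum principle gives
$|h(a_1)|\le27N+16$. Letting $z\to a_1$ in \eqref{hF} and using (c), we get
$M\le54N+16$, a contradiction.
\end{proof}

Theorems~5 and~6 of \cite{HNO} are special cases. In the first of them $O$
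contains the part of an angle $\{|\eta|<k\xi\}$ near its vertex. Then
$d(x)\ge cx$ for small $x$, with $c>0$, while $\Delta(x)=o(x)$; so
\eqref{close} always holds. In the second, $O$ contains the corresponding part
of $\{0<\eta<k\xi\}$, and $\varphi_1>0$ on $(0,\ell]$. Then
$d(x)\ge\varphi_1(x)$ for small $x$, so \eqref{close} holds if
$\liminf_{x\to0}\Delta(x)/\varphi_1(x)=0$. (If $0\in O$ and the origin is
counted in both graphs, replace $O$ by $O\setminus\{0\}$. This does not change
the sets $O\setminus S_j$.)

\section{Concluding remarks}\label{p3}
\subsection{The description of bs-pairs of arcs}
Let $\gamma_1,\gamma_2:[0,1]\to\C$ be simple $\mathcal C^1$-arcs with
$\gamma_j(0)=0$ and $\gamma_j'(0)\ne0$. Suppose that the sets
$S_j=\gamma_j((0,1])$ lie in $\C^+$ and are disjoint, as is the convention in
\cite{HNO}. They are relatively closed and nowhere dense in $\C^+$. Put
$\tau_j=\gamma_j'(0)/|\gamma_j'(0)|$.

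The reflection $z\mapsto-\bar z$ preserves the bs-property, as one sees by
passing from $f$ to $\overline{f(-\bar z)}$. So a common real tangent vector may
be assumed equal to $1$. If $\tau_1=\tau_2=\tau$, then near the origin the
rotated arcs $\bar\tau S_j$ are the graphs over $(0,\ell]$ of functions
$\varphi_j$ satisfying \eqref{graphs}.

\begin{theorem}\label{main}
I. Arcs with $\tau_1\ne\tau_2$ form a bs-pair in $\C^+$.

II. Let $\tau_1=\tau_2=\tau$.
\begin{itemize}
\item[(a)] If $\Im\tau>0$, the arcs do not form a bs-pair in $\C^+$.
\item[(b)] If $\tau=1$, they form a bs-pair in $\C^+$ if and only if
$\liminf_{x\to0}\Delta(x)/\varphi_1(x)>0$.
\end{itemize}
\end{theorem}
\begin{proof}
I. After renumbering and reflecting if necessary, we have
$0\le\arg\tau_1<\arg\tau_2\le\pi$ and $\arg\tau_1<\pi/2$. Choose $k,\mu>0$ with
\[
\arg\tau_1<\arctan k<\arctan((1+\mu)k)<\arg\tau_2 .
\]
Then Theorem~\ref{pos}(b) applies with $g(\xi)=k\max(\xi,0)$.

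II. For the arcs $\bar\tau S_j$ in the half-plane $O=\bar\tau\C^+$ we have
\[
d(x)=x\Im\tau+\varphi_1(x)\Re\tau .
\]
In case (a), $d(x)\sim x\Im\tau$ and $\Delta(x)=o(x)$, so Theorem~\ref{neg}
applies. In case (b), $d=\varphi_1$, and the same theorem shows that the
condition is necessary.

Conversely, suppose that it holds. The difference $\varphi_2-\varphi_1$ has
constant sign on $(0,\ell]$. After decreasing $\ell$, and renumbering if
necessary, we therefore have $\varphi_2\ge(1+c)\varphi_1>0$ on $(0,\ell]$ for
some $c>0$. Choose $\mu>0$ with $(1+\mu)^2<1+c$. Put $g=(1+\mu)\varphi_1$ on
$[0,\ell]$, and extend $g$ to $\R$ continuously by constants. Then
$\varphi_1<g$ and $\varphi_2>(1+\mu)g$ on $(0,\ell]$, and Theorem~\ref{pos}(b)
applies.
\end{proof}

\subsection{General Carleson data}
In the proof of Lemma~\ref{dbar} the second inequality in \eqref{adm} served
only to obtain \eqref{emb}. By Carleson's embedding theorem
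\cite[Chapter~II]{Gar}, inequality \eqref{emb} holds, with some constant,
whenever $|\rho|\,dA$ is a Carleson measure. The same proof therefore also gives
the auxiliary Theorems~2 and~3 of \cite{HNO}. Since it uses the Hahn--Banach
theorem, it gives no explicit formula for the splitting. For such formulas see
\cite[\S\S1.5--1.7]{HNO}.

\begin{thebibliography}{99}
\bibitem{Aron} N. Aronszajn, \emph{Sur les d\'ecompositions des fonctions
analytiques uniformes et sur leurs applications}, Acta Math. \textbf{65} (1935),
1--156.

\bibitem{Ber} B. Berndtsson, \emph{Weighted estimates for $\dbar$ in domains in
$\C$}, Duke Math. J. \textbf{66} (1992), 239--255.

\bibitem{DEY} M. A. Dritschel, D. Est\'evez and D. Yakubovich, \emph{Traces of
analytic uniform algebras on subvarieties and test collections},
arXiv:1505.01838.

\bibitem{Gar} J. B. Garnett, \emph{Bounded analytic functions}, Academic Press,
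New York, 1981.

\bibitem{HL} G. H. Hardy and J. E. Littlewood, \emph{A maximal theorem with
function-theoretic applications}, Acta Math. \textbf{54} (1930), 81--116.

\bibitem{HO} A. Hartmann and M.-A. Orsoni, \emph{Separation of singularities for
the Bergman space and application to control theory}, arXiv:2104.05268.

\bibitem{Hav} V. P. Havin, \emph{Separation of singularities of analytic
functions with preservation of boundedness}, Algebra i Analiz \textbf{16}
(2004), no.~1, 293--319; English transl., St. Petersburg Math. J. \textbf{16}
(2005), 259--283.

\bibitem{HN} V. P. Havin and A. H. Nersessian, \emph{Bounded separation of
singularities of analytic functions}, Entire functions in modern analysis
(Tel-Aviv, 1997), Israel Math. Conf. Proc. \textbf{15} (2001), 149--171.

\bibitem{HNO} V. P. Havin, A. H. Nersessian and J. Ortega-Cerd\`a,
\emph{Uniform estimates in the Poincar\'e--Aronszajn theorem on the separation
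of singularities of analytic functions}, J. Anal. Math. \textbf{101} (2007),
65--78; arXiv:math/0506131.

\bibitem{Hor} L. H\"ormander, \emph{Generators for some rings of analytic
functions}, Bull. Amer. Math. Soc. \textbf{73} (1967), 943--949.

\bibitem{Jon} P. W. Jones, \emph{$L^\infty$ estimates for the $\dbar$ problem in
a half-plane}, Acta Math. \textbf{150} (1983), 137--152.

\bibitem{LTY} H. Liu, L. Tian and X. Yang, \emph{Sharp bounds for the nesting
depth of planar Laplace eigenfunctions}, arXiv:2612.48011.

\bibitem{Poin} H. Poincar\'e, \emph{Sur les fonctions \`a espaces lacunaires},
Amer. J. Math. \textbf{14} (1892), 201--221.

\bibitem{Pol} P. L. Polyakov, \emph{Continuation of bounded holomorphic
functions from an analytic curve in general position into the polydisc},
Funct. Anal. Appl. \textbf{17} (1983), 237--239.

\bibitem{Tre} S. Treil, \emph{The stable rank of the algebra $H^\infty$ equals
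$1$}, J. Funct. Anal. \textbf{109} (1992), 130--154.
\end{thebibliography}
\end{document}
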